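\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Trial}{\textsc{Trial}}
\newcommand{\Test}{\textsc{Test}}
\begin{document}

\title{Approximate Diagnosis from the Quick Medical Reference\\
at the Cost of Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
In the Bayesian net of the Quick Medical Reference (QMR), diseases cause
findings through noisy-or gates. For a patient with $m$ positive findings, the
best worst-case bound in $m$ for giving a diagnosis has been the $2^m$ of the
Quickscore algorithm. Quantum rejection sampling costs the inverse square root
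of the probability of the evidence, which can be much more. We show that
approximate diagnosis has the same optimal exponential base as the Set Cover
decision problem, on both classical and quantum computers. With known Set Cover
algorithms, it follows that a quantum computer can sample the posterior, and
estimate the probability of every disease to relative error $\epsilon$, in time
$1.71^m$ times a polynomial in $1/\epsilon$ and the input length. Without
quantum random access memory the base is $1.743$. These bounds hold for every
graph, all parameter values and all evidence. For nets that are sparse, or whose
nonzero probabilities are not too small, the same reduction gives classical
time $2^{o(m)}$.

\section{Introduction}

The QMR net of Shwe et al.\ \cite{Shwe} is a classical Bayesian (CB) net with a
layer of diseases above a layer of findings. To give a diagnosis is to compute
the posterior law of the diseases once some findings are known to be positive
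and others negative. Inference in CB nets is NP-hard \cite{Cooper}, so it is
natural to ask how small the exponential cost can be made.

Let $m$ be the number of positive findings. Heckerman's Quickscore \cite{Heck}
gives an exact answer by summing $2^m$ terms. Variational methods \cite{JJ} are
faster, but do not guarantee a prescribed accuracy in the worst case. Tucci
\cite{Tucci} embedded the QMR net in a quantum circuit and used it for rejection
sampling and likelihood weighting. Each run of his circuit takes polynomial
time, but as many runs are needed as in the classical algorithms. For rejection
sampling this is about $1/\Pr(e)$, where $e$ is the evidence. Low, Yoder and
Chuang \cite{LYC} lowered the cost of a posterior sample to about
$\Pr(e)^{-1/2}$ runs. However, $\Pr(e)$ can be arbitrarily small at fixed $m$.
As far as we know, no classical or quantum algorithm has been shown to give an
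approximate diagnosis for all such nets in time $c^m$ with $c<2$.

More is known about Set Cover on $u$ elements. Ambainis et al.\ \cite{ABI} solve
it on a quantum computer in time about $1.728^u$, and Miyamoto \cite{Miy} in
time about $1.70961^u$. Both use quantum random access memory (QRAM). Meng and
Tupker \cite{MT} reach $1.742^u$ without it. Classically, no base below 2 is
known in general, but instances with small sets have recently been solved in
time $2^{o(u)}$ \cite{CMZ,KKN}. All these algorithms find one best cover. A
diagnosis requires a sum over all the ways in which the findings could have been
caused. Moreover, one disease can cause exponentially many different sets of
findings, and these sets are not listed in the input.

We close this gap with a reduction. Up to factors polynomial in the input length
and in $1/\epsilon$, we prove the following.
\begin{enumerate}
\item If Set Cover takes time $c^u$, then approximate diagnosis takes time
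$(c+\delta)^m$ for every $\delta>0$. Conversely, any base for diagnosis is a
base for Set Cover (Theorem~\ref{thm:main}).
\item A quantum computer gives an approximate diagnosis in time $1.71^m$ with
QRAM, and in time $1.743^m$ without it (Corollary~\ref{cor:quantum}).
\item A classical computer does so in time $2^{o(m)}$ for two broad classes of
nets (Theorem~\ref{thm:subexp}).
\end{enumerate}
The new contribution is the reduction; the Set Cover algorithms are used as
black boxes. The results are asymptotic. The hidden polynomials have large
degree, and we make no claim about practical speed.

The closest earlier technique is that of Dell, Lapinskas and Meeks \cite{DLM}.
They approximately count the edges of a $t$-partite hypergraph with a decision
oracle, and we borrow their idea of subsampling the parts at different rates.
Their theorem does not apply directly here. It needs an explicit list of
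unweighted vertices, whereas our vertices are the exponentially many weighted
states of a piece of the net. Its overhead also contains a factor $t^{O(t)}$,
which would be too large for item 3. Our main step, Claim~\ref{cl:rates}, shows
that the right sampling rates always lead to short lists of states. We also use
random colorings as in \cite{AYZ}, and the device of Karp, Luby and Madras
\cite{KLM} of crediting an object to the first of several samplers that can
produce it.

\section{Notation}

We write $[a]=\{1,\dots,a\}$. The symbol $\log$ is the binary logarithm, and
$H_2$ is the binary entropy function. Let
$\binom{a}{\le r}=\sum_{0\le i\le r}\binom ai$. We use the standard bounds
$\binom{a}{\le r}\le(\mathrm{e}a/r)^r$ for $0<r\le a$, and
$\binom{a}{\le r}\le 2^{H_2(r/a)a}$ for $r\le a/2$.

An instance of \emph{Set Cover} consists of a universe of $u$ elements, a list
of subsets and an integer $t$. The question is whether at most $t$ of the
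subsets cover the universe. The \emph{width} is the largest size of a listed
subset.

A \emph{model} is one of the following: a randomized classical computer, such a
computer controlling a quantum circuit, or the latter with QRAM. As in
\cite{Miy}, QRAM allows reading and writing at superposed addresses.

If $X$ is Poisson with mean $\kappa$ and $\phi$ is a nonnegative function, then
\begin{equation}\label{eq:poisson}
\Ex[X\phi(X)]=\kappa\,\Ex[\phi(X+1)] .
\end{equation}
This follows from $a\Pr(X=a)=\kappa\Pr(X=a-1)$.

\section{The QMR CB Net}

There are $n$ independent diseases $d_j\in\{0,1\}$, with priors
$\Pr(d_j=1)=\bar p_j$. Given $d=(d_1,\dots,d_n)$, the findings $f_i\in\{0,1\}$
are independent, with
\begin{equation}
\Pr(f_i=0\mid d)=\prod_{j}(1-q_{ij})^{d_j}.
\end{equation}
We set $q_{ij}=0$ when there is no arrow from $j$ to $i$. A leak is represented
by a disease with prior 1 and a single child. The evidence $e$ says that $f_i=0$
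for $i\in I_0$ and $f_i=1$ for $i\in I_1$. We assume $\Pr(e)>0$ and label the
findings so that $I_1=[m]$. All parameters are rational, and $L$ is the input
length in bits.

For $0<\epsilon\le 1/2$, an \emph{$\epsilon$-diagnosis} consists of two things:
\begin{itemize}
\item estimates of $\Pr(e)$ and of the $2n$ numbers $\Pr(d_j=v\mid e)$ which,
with probability at least $2/3$, are all correct to a factor $1\pm\epsilon$;
\item a random vector $d$ whose law is within total variation distance
$\epsilon$ of $\Pr(d\mid e)$.
\end{itemize}

As in \cite{Heck}, the negative findings can be absorbed into the priors. Put
\begin{equation}
\alpha_j=\prod_{i\in I_0}(1-q_{ij}),\qquad
\zeta_j=1-\bar p_j+\bar p_j\alpha_j,\qquad
p_j=\bar p_j\alpha_j/\zeta_j .
\end{equation}
Then
\begin{equation}\label{eq:joint}
\Pr(d,e)=\prod_j\zeta_j\,p_j^{d_j}(1-p_j)^{1-d_j}
\;\prod_{i\in[m]}\Big\{1-\prod_j(1-q_{ij})^{d_j}\Big\}.
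\end{equation}
From now on, a \emph{configuration} $\omega=(d,y)$ consists of independent bits
$d_j$ with means $p_j$ and $y_{ij}$ with means $q_{ij}$, for $j\in[n]$ and
$i\in[m]$. We consider only configurations of positive probability. The link
$(i,j)$ \emph{fires} if $d_j=y_{ij}=1$. The configuration is \emph{covering} if
every $i\in[m]$ has a link that fires. Let
\begin{equation}
Z=\Pr(\omega\text{ is covering}).
\end{equation}
By Eq.~(\ref{eq:joint}), $\Pr(e)=Z\prod_j\zeta_j$, and the posterior is the law
of $d$ given that $\omega$ is covering.

The \emph{degree} of disease $j$ is the number of $i\in[m]$ with $q_{ij}>0$. Let
$n_k$ be the number of diseases of degree greater than $k$. Let $\beta\ge1$ be an
integer such that every nonzero $p_j$ and every nonzero $q_{ij}$ with $i\in[m]$
is at least $2^{-\beta}$. One can always take $\beta\le\poly(L)$.

Three short arguments are left to the appendices. Appendix~\ref{app:quick}
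applies Quickscore to a piece of the net. Appendix~\ref{app:self} shows that an
$\epsilon$-diagnosis follows from estimates of $Z$ for nets in which some $p_j$
are replaced by 0 or 1. Appendix~\ref{app:converse} reduces Set Cover to
diagnosis. The main task is therefore to estimate $Z$. In doing so we may delete
the diseases with $p_j=0$.

\section{Diagnosis Via Set Cover}

To see the idea, suppose first that the net is made of two independent pieces.
Let $c_\ell(D)$ be the probability that piece $\ell$ causes all the findings in
$D$. The sum $\sum_D c_1(D)c_2([m]\setminus D)$ is not $Z$. It counts a
configuration once for each way of sharing the findings between the pieces,
which can be $2^m$ times. We instead draw a list of random states for each piece
and count the \emph{pairs of list entries} that together cause all the findings.
Each such pair counts once, however much its members overlap.

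We will do this with $t$ pieces, each responsible for at most $2k$ findings. The
lists will be short, and a Set Cover algorithm will find the successful tuples
among their many combinations.

Let $\cD$ be the family of subsets of $[m]$ of size at most $2k$, and let
$N=|\cD|$. Let $\cJ$ be the family of all sets of at most $m/k$ diseases, each of
degree greater than $k$. Thus $|\cJ|=\binom{n_k}{\le m/k}$.

\begin{proposition}\label{prop:reduction}
Let $k$ and $t$ be integers with $1\le k\le m$ and $t\ge 2m/k$, and put
\begin{equation}\label{eq:Gamma}
\Gamma=N\,|\cJ|\;2^{m^2/(kt)}\,(2\beta k)^t .
\end{equation}
A randomized classical algorithm estimates $Z$ to a factor $1\pm\epsilon$, with
probability at least $2/3$, using $(\Gamma L/\epsilon)^{O(1)}$ steps and calls to
a bounded-error Set Cover subroutine. Each call has $m+t$ elements, at most $tN$
sets, and width at most $2k+1$. The constant in the exponent is absolute.
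\end{proposition}

The proof takes up the rest of this section. Until Section~\ref{sec:time} we
treat the subroutine and all random draws as exact.

\subsection{Splitting the Net into Pieces}

In a covering configuration $\omega$, the \emph{owner} of finding $i$ is the
least $j$ such that $(i,j)$ fires. Let $J(\omega)$ be the set of diseases that
own more than $k$ findings. Then $J(\omega)\in\cJ$.

Fix $J\in\cJ$ and condition on $d_j=1$ for all $j\in J$. This event has
probability $\pi_J=\prod_{j\in J}p_j$. The remaining bits fall into independent
\emph{units} of two kinds:
\begin{itemize}
\item for each $j\notin J$, disease unit $j$ holds $d_j$ and $(y_{ij})_{i\in[m]}$;
\item for each $i\in[m]$, finding unit $i$ holds $(y_{ij})_{j\in J}$.
\end{itemize}
A unit \emph{causes} finding $i$ if it holds a bit $y_{ij}$ whose link fires.
This depends only on the bits of that unit. The purpose of the conditioning is to
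break up the diseases in $J$ one finding at a time.

When $J=J(\omega)$, we \emph{charge} each finding to the unit that holds the link
to its owner. Every unit is then charged at most $k$ findings, and it causes all
of them.

A \emph{coloring} is a map $h$ from the $n+m$ possible names of units to $[t]$.
The units of color $\ell$ form \emph{piece} $\ell$. We say that $h$
\emph{balances} $\omega$ if each piece is charged at most $2k$ findings.

\begin{claim}\label{cl:balance}
A uniformly random coloring balances a given covering configuration with
probability at least $4^{-m^2/(kt)}$.
\end{claim}

\begin{proof}
At most $m$ units carry a charge. Color them one at a time. At every moment
fewer than $m/k$ pieces carry a charge greater than $k$, so the next unit avoids
those pieces with probability at least $1-m/(kt)$. If every unit does so, no
piece ends with a charge above $2k$. Finally, $1-a\ge4^{-a}$ for $0\le a\le1/2$.
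\end{proof}

Draw $N_h=\lceil(20/\epsilon)4^{m^2/(kt)}\rceil$ independent uniform colorings
$h_1,\dots,h_{N_h}$. A \emph{scheme} is a pair $\sigma=(J,r)$ with $J\in\cJ$ and
$r\in[N_h]$. There are $N_{sch}=|\cJ|N_h$ schemes. A covering configuration
$\omega$ \emph{belongs} to $(J,r)$ if $J(\omega)=J$ and $h_r$ is the first
coloring that balances it. So $\omega$ belongs to at most one scheme. By
Claim~\ref{cl:balance}, the probability over the colorings that it belongs to
none is at most $\mathrm{e}^{-20/\epsilon}\le\epsilon/20$.

Fix a scheme $\sigma=(J,r)$, and form the pieces with $h_r$. Write $x_\ell$ for
the state of piece $\ell$, $P_\ell$ for its law, and
$R_\ell(x_\ell)\subseteq[m]$ for the set of findings it causes. A configuration
with $d_j=1$ on $J$ is the same thing as a tuple $x=(x_1,\dots,x_t)$. Its
probability is $\pi_JP(x)$, where $P(x)=\prod_\ell P_\ell(x_\ell)$.

Call $x$ \emph{feasible} if there are sets $D_\ell\in\cD$ with
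\begin{equation}
D_\ell\subseteq R_\ell(x_\ell)\ \text{ for all }\ell,\qquad
D_1\cup\dots\cup D_t=[m].
\end{equation}
Let $E$ be the set of feasible tuples, and let $z=P(E)$. Let $C=C_\sigma$ be the
set of tuples that belong to $\sigma$. Membership in $C$ can be checked directly
from the bits and the colorings. Taking $D_\ell$ to be the findings charged to
piece $\ell$ shows that $C\subseteq E$. Feasible tuples are covering, so
\begin{equation}\label{eq:zupper}
\pi_Jz\le Z .
\end{equation}
If $z>0$, take a feasible tuple and choose, for each finding, one firing link
that witnesses feasibility. Every tuple in which these $m$ links fire is
feasible. They all fire if at most $2m$ specified bits, each of nonzero mean,
equal 1. Hence
\begin{equation}\label{eq:zlower}
z\ge2^{-2\beta m}\qquad\text{if }z>0 .
\end{equation}

We will estimate $P(C)$ with an error that is small compared with $z$. The
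parameters for this are
\begin{equation}\label{eq:params}
\rho=\lceil\log(100N_{sch}/\epsilon)\rceil,\qquad \eta=2^{-\rho},\qquad
B=2\cdot4^t/\eta,\qquad N_{sam}=B/\eta^2 .
\end{equation}

\subsection{Sampling the Pieces}

For $D\in\cD$, let $c_\ell(D)=P_\ell(D\subseteq R_\ell)$. By
Appendix~\ref{app:quick}, in time $\poly(NL)$ we can compute $c_\ell(D)$ and, if
it is positive, draw a state from $P_\ell(\,\cdot\mid D\subseteq R_\ell)$.

A \emph{rate vector} is a vector $\lambda=(2^{a_1},\dots,2^{a_t})$, where the
$a_\ell$ are nonnegative integers with
\begin{equation}\label{eq:range}
a_1+\dots+a_t\le 2\beta m+\log B .
\end{equation}
Put $|\lambda|=\prod_\ell\lambda_\ell$. We would like a list containing about
$\lambda_\ell$ independent draws from $P_\ell$. Since $\lambda_\ell$ may be far
larger than $2^m$, we generate only the draws that cause a sufficiently unlikely
set of findings. Define
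\begin{align}
\cD_\ell(\lambda_\ell)&=\{D\in\cD:\ 0<c_\ell(D)\le2N/\lambda_\ell\},\\
G_\ell(\lambda_\ell)&=\{x_\ell:\ D\subseteq R_\ell(x_\ell)
\text{ for some }D\in\cD_\ell(\lambda_\ell)\}.
\end{align}

The list $V_\ell$ is made as follows. Fix an order on $\cD$. For each
$D\in\cD_\ell(\lambda_\ell)$, draw a Poisson number, with mean
$\lambda_\ell c_\ell(D)$, of independent states from
$P_\ell(\,\cdot\mid D\subseteq R_\ell)$. Keep a state only if $D$ is the first
member of $\cD_\ell(\lambda_\ell)$ that it causes.

The expected number of draws is at most $2N^2$, whatever the rate. By Poisson
thinning, each $x_\ell\in G_\ell(\lambda_\ell)$ occurs in $V_\ell$ a Poisson
number of times, with mean $\lambda_\ell P_\ell(x_\ell)$. These numbers are
independent, and no other state occurs. We regard repeated states as distinct
entries of the list.

One Set Cover call decides whether $V_1\times\dots\times V_t$ contains a feasible
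tuple. The universe is $[m]$ together with $t$ new elements
$\tau_1,\dots,\tau_t$. We list the set $D\cup\{\tau_\ell\}$ whenever $D\in\cD$
and some entry of $V_\ell$ causes all of $D$. A cover by at most $t$ sets must
use exactly one set for each $\tau_\ell$. So such a cover exists exactly when a
feasible tuple does. The instance has the size and width stated in
Proposition~\ref{prop:reduction}.

We can also list the feasible tuples, stopping once $B+1$ have been found. Search
depth first over prefixes of tuples. To learn whether a prefix extends to a
feasible tuple, replace the corresponding lists by single entries and make one
call. Enter only the prefixes that extend. At most $B+1$ prefixes of each length
are entered, so at most $1+(B+1)\sum_\ell|V_\ell|$ calls are made.

This gives two procedures. Each uses fresh randomness every time it is run.
\begin{itemize}
\item $\Trial(\lambda)$ draws the lists. If they contain at most $B$ feasible
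tuples, it returns all of them. Otherwise it returns nothing.
\item $\Test(\lambda,x)$ returns false if $x_\ell\notin G_\ell(\lambda_\ell)$ for
some $\ell$. Otherwise it draws the lists, appends $x_\ell$ to $V_\ell$ for every
$\ell$, and returns true exactly when the enlarged lists contain at most $B$
feasible tuples.
\end{itemize}
Let $s(\lambda,x)$ be the probability that $\Test(\lambda,x)$ returns true.

\begin{claim}\label{cl:trial}
For $x\in E$, the expected number of copies of $x$ returned by $\Trial(\lambda)$
is $|\lambda|\,P(x)\,s(\lambda,x)$.
\end{claim}

\begin{proof}
If some $x_\ell\notin G_\ell(\lambda_\ell)$, both quantities vanish. Otherwise
let $X_\ell$ be the multiplicity of $x_\ell$ in $V_\ell$. The number of copies
returned is $X_1\cdots X_t$ times the indicator that the lists contain at most
$B$ feasible tuples. Apply Eq.~(\ref{eq:poisson}) to each $X_\ell$ in turn. This
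produces the factor $\prod_\ell\lambda_\ell P_\ell(x_\ell)$ and adds one copy of
each $x_\ell$ to its list.
\end{proof}

\subsection{Choosing the Rates}

A useful rate vector must meet three demands. It must be large enough for
feasible tuples to appear. It must be small enough that they can all be listed.
And the restriction to the sets $G_\ell$ must not discard them. No single vector
need work for all tuples, but almost every tuple has one that works for it.

\begin{claim}\label{cl:rates}
Suppose $z>0$. There is a set $E^*\subseteq E$ with
$P(E\setminus E^*)\le\eta z$ such that every $x\in E^*$ has a rate vector
$\lambda(x)$ with
\[
|\lambda(x)|\ge1/z\qquad\text{and}\qquad s(\lambda(x),x)\ge1/2 .
\]
\end{claim}

\begin{proof}
For any tuple $x$, let $g_\ell=P(E\mid x_1,\dots,x_\ell)$, so that $g_0=z$. Put
$r_\ell=g_\ell/g_{\ell-1}$, with $r_\ell=0$ if $g_{\ell-1}=0$. Let
$\lambda_\ell(x)$ be the least member of $\{1,2,4,\dots\}$ that is at least
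$r_\ell$. It depends only on $x_1,\dots,x_\ell$. These rates are used only in the
analysis.

If $x\in E$, then $g_t=1$, so $|\lambda(x)|\ge\prod_\ell r_\ell=1/z$. Also
$\lambda_\ell\le1+2r_\ell$, and the $P_\ell$-average of $r_\ell$ over $x_\ell$ is
at most 1. Hence, for all fixed $x_1,\dots,x_{\ell-1}$,
\begin{equation}\label{eq:three}
\sum_{x_\ell}P_\ell(x_\ell)\,\lambda_\ell(x)\le3 .
\end{equation}

\emph{The restriction discards nothing.} Fix $x\in E$ and $\ell$. For $D\in\cD$,
consider the event that the pieces other than $\ell$ cause sets in $\cD$, one per
piece, whose union contains $[m]\setminus D$. Let $b(D)$ be its probability when
$x_1,\dots,x_{\ell-1}$ are held fixed and the later pieces are random. The event
does not involve piece $\ell$. Independence and a union bound give, respectively,
\begin{equation}
g_{\ell-1}\ge c_\ell(D)\,b(D)\ \text{ for all }D\in\cD,\qquad
g_\ell\le\sum_{D\in\cD,\ D\subseteq R_\ell(x_\ell)}b(D).
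\end{equation}
By the second inequality, some $D\subseteq R_\ell(x_\ell)$ in $\cD$ has
$b(D)\ge g_\ell/N>0$. By the first, this $D$ has $c_\ell(D)\le N/r_\ell$. Also
$c_\ell(D)\ge P_\ell(x_\ell)>0$. If $\lambda_\ell(x)>1$, then
$\lambda_\ell(x)<2r_\ell$, so $c_\ell(D)\le2N/\lambda_\ell(x)$. If
$\lambda_\ell(x)=1$, this inequality is trivial. Thus
$x_\ell\in G_\ell(\lambda_\ell(x))$.

\emph{The lists are rarely crowded.} Classify the tuples of the enlarged lists in
$\Test(\lambda(x),x)$ by the set $T\subseteq[t]$ of coordinates at which they use
a freshly drawn entry. Write $x_{\bar T}$ for the coordinates of $x$ outside $T$.
The expected number of feasible tuples in the enlarged lists is at most
\begin{equation}\label{eq:S}
S(x)=\sum_{T\subseteq[t]}P(E\mid x_{\bar T})\prod_{\ell\in T}\lambda_\ell(x).
\end{equation}
Let $\mu=P(\,\cdot\mid E)$. Its marginal on the coordinates outside $T$ is
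$\mu(x_{\bar T})=P(x_{\bar T})P(E\mid x_{\bar T})/z$. We use $\mu(x)\le P(x)/z$
and extend the sum to all tuples. The $\mu$-average of the term $T$ in
Eq.~(\ref{eq:S}) is then at most
\begin{equation}
\sum_{x_{\bar T}}\mu(x_{\bar T})\sum_{x_T}\prod_{\ell\in T}
P_\ell(x_\ell)\lambda_\ell(x)\;\le\;3^{|T|}.
\end{equation}
For the last inequality, sum over the coordinates in $T$ from the largest index
to the smallest, applying Eq.~(\ref{eq:three}) each time. This is allowed because
$\lambda_\ell(x)$ does not depend on later coordinates. Adding over $T$ gives
$\Ex_\mu S\le4^t$.

Let $E^*=\{x\in E:S(x)\le B/2\}$. Markov's inequality gives
$\mu(E\setminus E^*)\le2\cdot4^t/B=\eta$. For $x\in E^*$, a second use of
Markov's inequality gives $s(\lambda(x),x)\ge1/2$. Finally, the term $T=[t]$ in
Eq.~(\ref{eq:S}) shows that $z|\lambda(x)|\le B/2$. Together with
Eq.~(\ref{eq:zlower}), this shows that $\lambda(x)$ satisfies
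Eq.~(\ref{eq:range}).
\end{proof}

\subsection{Weighted Sampling}

We know neither $z$ nor $\lambda(x)$, so we try all rate vectors. List them in
order of nonincreasing $|\lambda|$, repeating each one $\rho$ times. Call the
resulting sequence $\lambda^1,\dots,\lambda^Q$. The estimator for one scheme is
the following.

\begin{center}
\fbox{\parbox{5.7in}{
$W_{tot}=0$;\\
Repeat $N_{sam}$ times \{ \hfill // one pass\\
\hspace*{1.5em}For $\nu=1,\dots,Q$ \{\\
\hspace*{3em}For each tuple $x$ returned by $\Trial(\lambda^\nu)$ \{\\
\hspace*{4.5em}If $x\in C$ and $\Test(\lambda^{\nu'},x)$ is false for all $\nu'<\nu$\\
\hspace*{6em}\{ $W_{tot}\mathrel{+}=1/|\lambda^\nu|$; \}\\
\hspace*{3em}\}\\
\hspace*{1.5em}\}\\
\}\\
Return $\overline W=W_{tot}/N_{sam}$;
}}
\end{center}

The tests prevent a tuple from being credited to more than one trial. The order
of the trials ensures that almost all the credit is given in small amounts.

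\begin{claim}\label{cl:conv}
$\Ex\,|\overline W-P(C)|\le5\eta z$.
\end{claim}

\begin{proof}
If $z=0$, both $\overline W$ and $P(C)$ vanish. Suppose $z>0$. In a single pass,
let $W_\nu$ be the weight added at step $\nu$, and write
$s_\nu(x)=s(\lambda^\nu,x)$. The $W_\nu$ are independent, and
$0\le W_\nu\le B/|\lambda^\nu|$. By Claim~\ref{cl:trial},
\[
\Ex W_\nu=\sum_{x\in C}P(x)\,s_\nu(x)\prod_{\nu'<\nu}(1-s_{\nu'}(x)).
\]
The sum over $\nu$ telescopes. For every $Q'\le Q$,
\begin{equation}\label{eq:telescope}
\sum_{\nu\le Q'}\Ex W_\nu
=\sum_{x\in C}P(x)\Big\{1-\prod_{\nu\le Q'}(1-s_\nu(x))\Big\}\le P(C).
\end{equation}

The steps with $|\lambda^\nu|\ge1/z$ form an initial segment of the sequence. Let
$W'$ be their total weight, and let $W''$ be the weight of the remaining steps.
For $x\in E^*$, the initial segment contains all $\rho$ copies of $\lambda(x)$.
Over this segment, the product in Eq.~(\ref{eq:telescope}) is therefore at most
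$2^{-\rho}=\eta$. Since $P(E\setminus E^*)\le\eta z$ and $P(C)\le z$, we obtain
\begin{equation}
P(C)-2\eta z\le\Ex W'\le P(C),\qquad \Ex W''\le2\eta z .
\end{equation}
In the initial segment $W_\nu\le Bz$, so
$\mathrm{Var}\,W'\le Bz\,\Ex W'\le Bz^2$. The average of $W'$ over $N_{sam}$
independent passes thus has standard deviation at most $\eta z$. Since
$W''\ge0$, the triangle inequality bounds the expected error by
$\eta z+2\eta z+2\eta z$.
\end{proof}

\subsection{Accuracy and Running Time}\label{sec:time}

Run the estimator for every scheme, and output
\[
\widehat Z=\sum_{\sigma=(J,r)}\pi_J\overline W_\sigma .
\]
The difference $Z-\sum_\sigma\pi_JP(C_\sigma)$ is the total probability of the
covering configurations that belong to no scheme. It is nonnegative, and its mean
over the colorings is at most $\epsilon Z/20$. By Claim~\ref{cl:conv} and
Eqs.~(\ref{eq:zupper}) and (\ref{eq:params}),
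\begin{equation}
\Ex\,|\widehat Z-Z|\le\epsilon Z/20+5\eta N_{sch}Z\le\epsilon Z/10 .
\end{equation}
So $|\widehat Z-Z|\le\epsilon Z$ with probability at least $9/10$.

The numbers $t$, $N$, $N_{sch}$, $1/\eta$, $B$ and $N_{sam}$ are all at most
$(\Gamma/\epsilon)^{O(1)}$. Since $\log B=2t+\rho+1$, the number of rate vectors
is
\begin{equation}
\binom{2\beta m+3t+\rho+1}{t}\le2^{\rho+1}\binom{2\beta m+3t}{t}
\le\frac2\eta\,\big(\mathrm{e}(\beta k+3)\big)^t .
\end{equation}
Here we used $\binom{a+1}{t}\le2\binom at$ for $a\ge2t$, and then $2m/t\le k$.
Hence $Q\le(\Gamma/\epsilon)^{O(1)}$ as well. There are $N_{sch}N_{sam}Q$ trials,
each followed by at most $BQ$ tests. Every trial or test takes an expected
$(\Gamma L/\epsilon)^{O(1)}$ steps and calls, so the whole algorithm does too.

Stop the algorithm if it exceeds 100 times this bound. Reduce the error of the
Set Cover subroutine by majority vote, so that all answers are correct with
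probability at least $0.99$. Generate the random variables with enough precision
that their total variation errors add up to at most $0.01$. This is cheap,
because all parameters are rational and all Poisson means are at most $2N$. These
three changes preserve the time bound and add at most $0.03$ to the probability
of failure. This proves Proposition~\ref{prop:reduction}. \qed

\section{Diagnosis Via Quantum Computer}

\begin{theorem}\label{thm:main}
Fix a model and a constant $c\ge1$.
\begin{enumerate}
\item[(a)] Suppose that Set Cover on $u$ elements can be decided with bounded
error in time $c^u$ times a polynomial in the input length. Then, for every fixed
$\delta>0$, an $\epsilon$-diagnosis can be given in time
$(c+\delta)^m\poly(L/\epsilon)$.
\item[(b)] Suppose that an $\epsilon$-diagnosis can always be given in time
$c^m\poly(L/\epsilon)$. Then Set Cover can be decided with bounded error in time
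$c^u$ times a polynomial in the input length.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) is proved in Appendix~\ref{app:converse}. For part (a), it suffices by
Appendix~\ref{app:self} to estimate $Z$. Fix a constant $0<\gamma\le1/6$. If
$m<2/\gamma$, use Quickscore. Otherwise apply Proposition~\ref{prop:reduction}
with
\[
k=\lceil\gamma m\rceil,\qquad t=\lceil\gamma^{-2}\rceil .
\]
Then $t\ge2/\gamma\ge2m/k$ and $2k\le3\gamma m$. The factors of $\Gamma$ satisfy
\[
N\le2^{H_2(3\gamma)m},\qquad |\cJ|\le(n+1)^{1/\gamma},\qquad
2^{m^2/(kt)}\le2^{\gamma m},\qquad (2\beta k)^t\le L^{O_\gamma(1)}.
\]
Each Set Cover call costs $c^{m+t}(tNm)^{O(1)}$. The total time is therefore at
most
\[
c^m\;2^{K(H_2(3\gamma)+\gamma)m}\;L^{O_\gamma(1)}\,\epsilon^{-O(1)},
\]
where $K$ depends on the Set Cover algorithm but not on $\gamma$. Choose $\gamma$
so small that $c\,2^{K(H_2(3\gamma)+\gamma)}\le c+\delta$.
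\end{proof}

We now use two results on Set Cover with no restriction on the number or the
sizes of the sets. Both have bounded error, and we omit factors polynomial in the
input length. Miyamoto \cite[Corollary 1]{Miy} finds a minimum cover in quantum
time $1.70961^u$ with QRAM. Meng and Tupker \cite[Theorem 1.1(c)]{MT} find one
with $1.742^u$ quantum gates and classical steps, without QRAM.

\begin{corollary}\label{cor:quantum}
For every two-layer noisy-or net and all evidence of positive probability, a
quantum computer can give an $\epsilon$-diagnosis
\begin{itemize}
\item in time $1.71^m\,\poly(L/\epsilon)$ with QRAM;
\item in time $1.743^m\,\poly(L/\epsilon)$ without QRAM.
\end{itemize}
\end{corollary}

The second bound holds in the ordinary circuit model, which is the setting of
\cite{Tucci,LYC}. To get below base 2 with QRAM, the older algorithm of
\cite{ABI} already suffices. By Theorem~\ref{thm:main}, the infimum of the
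achievable bases is the same for diagnosis as for Set Cover in each model. Any
future improvement for either problem carries over to the other.

\section{Diagnosis Via Classical Computer}

By Theorem~\ref{thm:main}, a classical base below 2 for all nets is equivalent to
one for general Set Cover. That question is open, and we do not settle it. But
Proposition~\ref{prop:reduction} also controls the width of its calls, so it can
be combined with the following result.

\begin{quote}
\emph{Chen, Mao and Zhang} \cite[Theorem 1.3(ii)]{CMZ}. Set Cover on $u$ elements
with width $o(\log u)$ can be decided deterministically in time $2^{o(u)}$ times
a polynomial in the input length.
\end{quote}

Their proof relies on an interpolation theorem from a recent preprint refuting
the Exponential Time Hypothesis \cite{ETH}. The next theorem inherits that
dependence. Nothing else in this paper does. Each $o(\cdot)$ in the hypotheses
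stands for a fixed function of $m$.

\begin{theorem}\label{thm:subexp}
A randomized classical computer can give an $\epsilon$-diagnosis in time
$2^{o(m)}\poly(L/\epsilon)$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\beta\le m^{o(1)}$, and all but $m^{1+o(1)}$ of the diseases have
degree at most $k_0=o(\log m)$.
\item[(ii)] $\beta=o(\log m)$ and $n/\epsilon\le2^{m^{o(1)}}$.
\end{enumerate}
\end{theorem}

Case (i) allows any number of diseases of small degree. It also allows an
arbitrarily dense graph when $n\le m^{1+o(1)}$. Case (ii) puts no condition on
the edges of the graph. It asks that the nonzero $p_j$ and $q_{ij}$ be at least
$m^{-o(1)}$, where the $p_j$ are the priors after the negative findings have been
absorbed.

\begin{proof}
The hypotheses survive the changes of $p_j$ and $\epsilon$ made in
Appendix~\ref{app:self}, so it suffices to estimate $Z$. We may assume that $m$
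is large.

(i) Let $w=o(\log m)$ be an upper bound on each of $k_0$, $\log\beta$,
$\log(2+n_{k_0}/m)$ and $\log\log m$. Put
\[
\kappa=(\log m/w)^{1/3},\qquad k=\lceil\kappa^2w\rceil,\qquad
t=\lceil\kappa m/k\rceil .
\]
Then $\kappa\to\infty$, $k_0\le k=o(\log m)$, and $2m/k\le t\le m/(\kappa w)+1$.
With $n'=\max(n_{k_0},m)$, the logarithms of the factors of $\Gamma$ satisfy
\begin{align*}
\log N&=O(\log^2m), &
\log|\cJ|&\le\frac mk\log\frac{\mathrm{e}n'k}{m}=O(m/\kappa^2),\\
m^2/(kt)&\le m/\kappa, &
t\log(2\beta k)&=O(tw)=O(m/\kappa+w).
\end{align*}
So $\Gamma=2^{o(m)}$. Each Set Cover call has between $m$ and $2m$ elements,
width $o(\log m)$, and length $2^{O(\log^2m)}$. By the quoted theorem it takes
time $2^{o(m)}$.

(ii) Delete the diseases with $p_j=0$. A finding with $\Delta$ parents then fails
to be caused with probability at most $\exp(-4^{-\beta}\Delta)$. Let $F$ be the
set of positive findings with more than $\Delta_0=4^\beta\ln(3m/\epsilon)$
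parents. By a union bound, all of $F$ is caused with probability at least
$1-\epsilon/3$.

Let $Z'$ be the probability that all of $[m]\setminus F$ is caused. Both events
are increasing in the independent bits $d_j$ and $y_{ij}$. Increasing events of
independent bits are positively correlated (Harris's inequality \cite{Harris}),
so
\[
(1-\epsilon/3)Z'\le Z\le Z'.
\]
Replace the parents of each finding in $F$ by one new parent with $p=q=1$, and
delete the diseases of degree zero. The resulting net has covering probability
$Z'$, and it has at most $m(\Delta_0+1)=m^{1+o(1)}$ diseases. By case (i), we can
estimate $Z'$ to a factor $1\pm\epsilon/3$. This estimates $Z$ to a factor
$1\pm\epsilon$.
\end{proof}

\appendix

\section{Appendix: Quickscore for One Piece}\label{app:quick}

Fix a scheme $(J,r)$ and a piece $\ell$. Let $U$ be the set of its disease units
and $U'$ the set of its finding units. The units are independent, so for
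$Y\subseteq[m]$,
\[
P_\ell(R_\ell\cap Y=\emptyset)=
\prod_{j\in U}\Big\{1-p_j+p_j\prod_{i\in Y}(1-q_{ij})\Big\}
\prod_{i\in U'\cap Y}\ \prod_{j\in J}(1-q_{ij}).
\]
Inclusion and exclusion, as in \cite{Heck}, gives
\[
c_\ell(D)=\sum_{Y\subseteq D}(-1)^{|Y|}P_\ell(R_\ell\cap Y=\emptyset).
\]
For $D\in\cD$ this sum has $2^{|D|}\le N$ terms. It can be evaluated exactly in
time $\poly(NL)$.

Conditioning a bit on a value amounts to replacing its mean by 0 or 1. The same
formula therefore gives the conditional probability of each bit, given
$D\subseteq R_\ell$ and the bits already chosen. Drawing the bits one at a time
yields a sample from $P_\ell(\,\cdot\mid D\subseteq R_\ell)$.

\section{Appendix: From Estimates of $Z$ to a Diagnosis}\label{app:self}

This is the usual self-reduction \cite{JVV}. Taking the median of
$O(\log(1/\xi))$ runs lowers the failure probability of an estimate to $\xi$.
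Also, $Z=0$ exactly when some $i\in[m]$ has $p_jq_{ij}=0$ for all $j$, so this
case is detected without error.

Let $Z^{j,v}$ be the value of $Z$ when $p_j$ is replaced by $v\in\{0,1\}$. The
replacement does not increase $m$ or $n_k$, and the same $\beta$ remains valid.
By Bayes' rule,
\[
\Pr(d_j=1\mid e)=\frac{p_jZ^{j,1}}{Z},\qquad
\Pr(d_j=0\mid e)=\frac{(1-p_j)Z^{j,0}}{Z}.
\]
Estimate each of these $2n+1$ values of $Z$ to a factor $1\pm\epsilon/3$, with
failure probability $1/(6n+3)$. This gives the first part of an
$\epsilon$-diagnosis.

For the second part, put $\xi=\epsilon/(8n)$. Estimate $(1-p_1)Z^{1,0}$ and
$p_1Z^{1,1}$, each with relative error $\xi$ and failure probability $\xi$. Draw
$d_1$ with odds given by the two estimates, replace $p_1$ by the value drawn, and
continue with $d_2,\dots,d_n$. If a failure leaves the odds undefined, choose
arbitrarily. Each step is within total variation distance $3\xi+2\xi$ of the true
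conditional law. The total error is at most $5n\xi<\epsilon$.

\section{Appendix: Set Cover Via Diagnosis}\label{app:converse}

The connection between covering and diagnosis is well known; we include the
argument to record that it preserves $m$. Let $A_1,\dots,A_n$ be sets whose union
is $[u]$, and let $a$ be the least size of a cover. Build a net with $m=u$
findings, all observed positive. Put $q_{ij}=1$ if $i\in A_j$ and $q_{ij}=0$
otherwise. Give every disease the prior $p=2^{-n-2}$.

The evidence occurs whenever the diseases of one fixed minimum cover are present.
It cannot occur unless some $a$ diseases are present. Hence
\[
p^a\le\Pr(e)\le2^np^a .
\]
An estimate to a factor $1\pm\frac12$ lies in the interval
$[\frac12p^a,\ \frac32 2^np^a]$. These intervals are disjoint for different $a$,
because $\frac32 2^np=\frac38<\frac12$. So the estimate determines $a$, which
proves Theorem~\ref{thm:main}(b).

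\begin{thebibliography}{99}

\bibitem{Shwe} M. Shwe, B. Middleton, D. Heckerman, M. Henrion, E. Horvitz,
H. Lehmann and G. Cooper, ``Probabilistic diagnosis using a reformulation of the
INTERNIST-1/QMR knowledge base I'', Methods Inf. Med. 30 (1991).

\bibitem{Cooper} G. F. Cooper, ``The computational complexity of probabilistic
inference using Bayesian belief networks'', Artif. Intell. 42 (1990).

\bibitem{Heck} D. Heckerman, ``A tractable inference algorithm for diagnosing
multiple diseases'', UAI 1989; arXiv:1304.1511.

\bibitem{JJ} T. S. Jaakkola and M. I. Jordan, ``Variational probabilistic
inference and the QMR-DT network'', J. Artif. Intell. Res. 10 (1999).

\bibitem{Tucci} R. R. Tucci, ``Use of a quantum computer and the Quick Medical
Reference to give an approximate diagnosis'', arXiv:0806.3949.

\bibitem{LYC} G. H. Low, T. J. Yoder and I. L. Chuang, ``Quantum inference on
Bayesian networks'', Phys. Rev. A 89 (2014); arXiv:1402.7359.

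\bibitem{ABI} A. Ambainis, K. Balodis, J. Iraids, M. Kokainis, K. Pr\=usis and
J. Vihrovs, ``Quantum speedups for exponential-time dynamic programming
algorithms'', SODA 2019; arXiv:1807.05209.

\bibitem{Miy} M. Miyamoto, ``Improved quantum algorithms for TSP and more'',
arXiv:2611.33730.

\bibitem{MT} L. Meng and Q. Tupker, ``Weighted Steiner Tree and Set Cover in
polynomial space: below base four classically and below base two quantumly'',
arXiv:2612.49395.

\bibitem{CMZ} L. Chen, Y. Mao and G. Zhang, ``Refuting the Set Cover Conjecture
via decision sparsification'', arXiv:2612.05587.

\bibitem{KKN} T. Koana, S. Kumabe and J. Nederlof, ``Subexponential-time
algorithms for $k$-Set Cover and Hamiltonicity via containers'',
arXiv:2612.05927.

\bibitem{DLM} H. Dell, J. Lapinskas and K. Meeks, ``Approximately counting and
sampling small witnesses using a colorful decision oracle'', SIAM J. Comput. 51
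(2022).

\bibitem{AYZ} N. Alon, R. Yuster and U. Zwick, ``Color-coding'', J. ACM 42
(1995).

\bibitem{KLM} R. M. Karp, M. Luby and N. Madras, ``Monte-Carlo approximation
algorithms for enumeration problems'', J. Algorithms 10 (1989).

\bibitem{ETH} OpenAI, ``The Exponential Time Hypothesis is false'', preprint,
October 2026, github.com/openai/math.

\bibitem{Harris} T. E. Harris, ``A lower bound for the critical probability in a
certain percolation process'', Proc. Cambridge Philos. Soc. 56 (1960).

\bibitem{JVV} M. R. Jerrum, L. G. Valiant and V. V. Vazirani, ``Random generation
of combinatorial structures from a uniform distribution'', Theoret. Comput. Sci.
43 (1986).

\end{thebibliography}
\end{document}
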